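# A short proof of the restricted isometry bound for partial random circulant matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The restricted isometry constant of a partial random circulant matrix is the supremum of a second-order chaos $G_x$. The known near-optimal bounds use chaining theorems designed for chaos processes. We show in a few lines that $\sqrt{2+G_x}$ is an ordinary subgaussian process, so no such theorem is needed. This gives a short proof of the theorem of Rauhut, Romberg and Tropp for all values of the parameters. The same argument gives their tail bound and the sharper expectation bound of Krahmer, Mendelson and Rauhut. The only concentration result used is Hoeffding's lemma.

## 1. Introduction

### The theorem

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. The letter $C$ denotes a universal constant that may change between occurrences.

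Let $\varepsilon$ be a vector of independent uniform signs indexed by $\mathbb Z_n$, and let $\Omega\subset\mathbb Z_n$ be an arbitrary fixed set of size $m\ge1$. The partial random circulant matrix $\Phi$ is defined by
$$
\Phi x=m^{-1/2}\,(\varepsilon*x)|_\Omega ,
$$
where $*$ is cyclic convolution. Let $T$ be the set of $x\in\mathbb R^n$ with $|x|\le 1$ and at most $s$ nonzero entries. The restricted isometry constant of $\Phi$ is
$$
\delta_s=\max_{x\in T}|G_x|,\qquad G_x=|\Phi x|^2-|x|^2 .
$$
The columns of $\Phi$ are unit vectors, so $\delta_1=0$. We therefore assume $2\le s\le n$.

**Theorem 1.** *Put*
$$
\gamma=\sqrt{\frac sm}\;\min\bigl\{\log s\,\log n,\;\; s^{1/4}\log^{3/4}n\bigr\}.
$$
*Then*
$$
\mathbb E\,\delta_s\le C(\gamma+\gamma^2), \tag{1}
$$
*and for $0\le\lambda\le1$,*
$$
\mathbb P(\delta_s\ge\mathbb E\,\delta_s+\lambda)\le \exp\Bigl(-\frac{\lambda^2}{C\gamma^2}\Bigr). \tag{2}
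$$

In (1), bound $\gamma$ using the first entry of the minimum and $\gamma^2$ using the second. This gives
$$
\mathbb E\,\delta_s\le C\max\Bigl\{\frac{s^{3/2}}{m}\log^{3/2}n,\ \sqrt{\frac sm}\,\log s\,\log n\Bigr\}, \tag{3}
$$
which is the main theorem of Rauhut, Romberg and Tropp [1, Theorem 1.1], with no restriction on the parameters. Inequality (2) contains their Theorem 1.2.

### Previous results and proofs

At fixed distortion, Haupt, Bajwa, Raz and Nowak [2] obtained the sufficient condition $m\gtrsim s^2\log n$. The bound (3) reduces the exponent of $s$ to $3/2$. Its proof in [1] uses decoupling, comparison with a Gaussian chaos, Talagrand's two-metric chaining theorem and two entropy integrals. The tail bound in [1] also needs a concentration theorem for suprema of chaoses.

Krahmer, Mendelson and Rauhut [3] showed that $m\ge C\delta^{-2}s\log^2 s\log^2 n$ gives $\delta_s\le\delta$ with high probability. This is the best bound I know for arbitrary $\Omega$, and (1) recovers its expectation form. Their argument, with Dirksen's simplification of its chaos theorem [4, Theorem 6.5], is also the simplest previous proof I know. It has four stages:

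1. Apply a decoupling inequality to the supremum.
2. Run a generic chaining argument adapted to the decoupled chaos, conditioning on each of its two random vectors in turn. The resulting bound contains the unknown random quantity $\sup_{x\in T}|\Phi x|$.
3. Remove that quantity by solving a self-bounding inequality.
4. Estimate the $\gamma_2$ functional by an entropy integral, using Maurey's method at large scales and a volumetric bound at small scales.

Better logarithmic factors are known when $\Omega$ is also random [5, 6], but those results do not cover a prescribed $\Omega$.

### What is new

The contribution is the proof, and specifically Lemma 2 below. It says that the square root of a suitably shifted chaos has subgaussian increments with respect to the operator norm. I have not found this inequality in the literature. It concerns just two fixed matrices, and it follows from Cauchy–Schwarz, Jensen and Hoeffding.

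The lemma eliminates stages 1 and 3, and it reduces stage 2 to the triangle inequality for one finite telescoping sum. Stage 4 is replaced by rounding and one application of Maurey's method. The tail bound needs no further concentration theorem.

The remaining ideas are classical, and we include their proofs. The Fourier norm appears in [1]. Maurey's sampling argument [7] was used for restricted isometries by Rudelson and Vershynin [8]. The telescoping sum is the simplest form of Kolmogorov–Dudley chaining.

Two earlier ideas lie behind the lemma. Schechtman [9] and Liaw, Mehrabian, Plan and Vershynin [10] proved subgaussian increments for a norm, rather than its square, for matrices with independent rows. Plan and Vershynin [11] did so for independent columns. Averaging over an independent copy to obtain a self-normalized bound is in the spirit of Panchenko [12].

## 2. The square root is subgaussian

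We use the standard norm
$$
\|Y\|_{\psi_2}=\inf\{\sigma>0:\ \mathbb E\,e^{Y^2/\sigma^2}\le2\}.
$$
It satisfies $\mathbb E\,Y^2\le\|Y\|_{\psi_2}^2$, because $1+t\le e^t$. We recall two textbook facts.

*Sums.* Let $S$ be a sum of independent mean-zero variables, the $i$th of which takes values in an interval of length $2a_i$. Put $a=(\sum a_i^2)^{1/2}$. Then
$$
\|S\|_{\psi_2}\le 2a. \tag{4}
$$
Indeed, Hoeffding's lemma [13] gives $\mathbb E\,e^{tS}\le e^{t^2a^2/2}$ for all real $t$. So for an independent standard Gaussian $g$ we have $\mathbb E\,e^{S^2/(4a^2)}=\mathbb E\,e^{gS/(\sqrt2a)}\le\mathbb E\,e^{g^2/4}=\sqrt2$.

*Maxima.* If $\|Y_i\|_{\psi_2}\le\sigma$ for $i=1,\dots,N$, then
$$
\bigl\|\max_i|Y_i|\bigr\|_{\psi_2}\le\sigma\sqrt{\log_2(2N)}. \tag{5}
$$
Indeed, with $p=\log_2(2N)$, Jensen's inequality gives $\mathbb E\max_i e^{Y_i^2/(p\sigma^2)}\le(\sum_i\mathbb E\,e^{Y_i^2/\sigma^2})^{1/p}\le2$.

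**Lemma 2.** *For a real $m\times n$ matrix $A$ with $\|A\|_F\le1$, put*
$$
X_A=\bigl(2+|A\varepsilon|^2-\|A\|_F^2\bigr)^{1/2}.
$$
*Then any two such matrices satisfy*
$$
\|X_A-X_B\|_{\psi_2}\le4\,\|A-B\|.
$$

*Proof.* Assume $A\neq B$. Let $\varepsilon'$ be an independent copy of $\varepsilon$, let $\mathbb E'$ denote expectation over $\varepsilon'$ alone, and put
$$
\xi=\varepsilon-\varepsilon',\qquad \eta=\varepsilon+\varepsilon'.
$$
Then $\mathbb E'\xi\eta^{\mathsf T}=\varepsilon\varepsilon^{\mathsf T}-I$ and $\mathbb E'\eta\eta^{\mathsf T}=\varepsilon\varepsilon^{\mathsf T}+I$. Hence
$$
X_A^2-X_B^2=\mathbb E'\bigl\langle(A-B)\xi,\,(A+B)\eta\bigr\rangle
$$
and
$$
\mathbb E'|A\eta|^2=|A\varepsilon|^2+\|A\|_F^2\le X_A^2,
$$
and likewise $\mathbb E'|B\eta|^2\le X_B^2$.

Let $w$ be the unit vector in the direction of $(A+B)\eta$, with $w=0$ if that vector vanishes. Put $W=\langle(A-B)\xi,w\rangle$. By Cauchy–Schwarz,
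$$
|X_A^2-X_B^2|\le\mathbb E'\bigl[\,|W|\,(|A\eta|+|B\eta|)\,\bigr]\le(\mathbb E'W^2)^{1/2}\,(X_A+X_B).
$$
The positive factor $X_A+X_B$ cancels, leaving
$$
(X_A-X_B)^2\le\mathbb E'W^2. \tag{6}
$$

Given $\eta$, the vector $w$ is fixed, and the coordinates of $\xi$ are independent, symmetric and bounded by $2$. Explicitly, $\xi_i=0$ where $\eta_i\ne0$, and $\xi_i$ is uniform on $\{\pm2\}$ where $\eta_i=0$. Apply (4) conditionally to $W=\langle\xi,(A-B)^{\mathsf T}w\rangle$. It gives $\mathbb E[e^{W^2/\sigma^2}\mid\eta]\le2$ for $\sigma=4\|A-B\|$. By (6) and Jensen's inequality,
$$
\mathbb E\,e^{(X_A-X_B)^2/\sigma^2}\le\mathbb E\,e^{W^2/\sigma^2}\le2. \qquad\square
$$

## 3. Proof of the expectation bound

Write $\Phi x=A_x\varepsilon$, where $A_xv=m^{-1/2}(x*v)|_\Omega$. Each of the $m$ rows of $A_x$ is a permutation of $m^{-1/2}x$, so $\|A_x\|_F=|x|$. Put
$$
\hat x(\omega)=\sum_{t\in\mathbb Z_n}x_t\,e^{-2\pi i\omega t/n},\qquad d(x,y)=\max_{\omega\in\mathbb Z_n}|\hat x(\omega)-\hat y(\omega)| .
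$$
By Plancherel's identity, $\|A_x-A_y\|\le m^{-1/2}d(x,y)$. Lemma 2 therefore shows that $X_x:=X_{A_x}=\sqrt{2+G_x}$ satisfies
$$
\|X_x-X_y\|_{\psi_2}\le4m^{-1/2}\,d(x,y)\qquad(x,y\in T). \tag{7}
$$

Let $L=\log_2(4n)$. Let $V$ consist of $0$ and the $2n$ vectors $\pm\sqrt s\,e_i$. Let $V_k$ be the set of averages of $k$ elements of $V$, with repetition allowed, so that $\#V_k\le(2n+1)^k\le2^{kL}$. Every $x\in T$ has $\|x\|_1\le\sqrt s$. Thus $T$ lies in the convex hull of $V$, and $d\le2\sqrt s$ on $T\times T$.

**Step 1: round.** Let $D$ be the set of vectors in $T$ whose entries are integer multiples of $1/(4\sqrt s)$. For each such vector, the absolute values of these integers sum to at most $4s$. Hence $D\subset V_{4s}$.

Rounding the entries of $x\in T$ toward zero gives $y\in D$ with $|x-y|\le1/4$ and $\operatorname{supp}y\subset\operatorname{supp}x$. The principal submatrix of $H=\Phi^{\mathsf T}\Phi-I$ on $\operatorname{supp}x$ has norm at most $\delta_s$, so
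$$
|G_x-G_y|=|\langle H(x-y),x+y\rangle|\le\delta_s/2 .
$$
It follows that $\delta_s\le2\max_{y\in D}|G_y|$. Since $G_y=X_y^2-2$, we obtain
$$
\delta_s\le6M+2M^2,\qquad\text{where}\quad M=\max_{x\in D}|X_x-\sqrt2\,|. \tag{8}
$$

**Step 2: sample.** Fix $x\in D$ and $k\ge1$. Let $Z\in V_k$ be the average of $k$ independent $V$-valued random vectors with mean $x$. The Fourier coefficients of elements of $V$ have modulus at most $\sqrt s$. By (4), each of the $2n$ real and imaginary parts of $\hat Z-\hat x$ has $\psi_2$ norm at most $2\sqrt{s/k}$. By (5),
$$
\mathbb E\,d(x,Z)^2\le8sL/k .
$$
So we can choose $z\in V_k$ with $d(x,z)\le3\sqrt{sL/k}$. Let $\pi_k(x)$ be a point of $D$ nearest to $z$ in the metric $d$, with ties broken by a fixed ordering of $D$. The map $\pi_k:D\to D$ takes at most $2^{kL}$ values, and
$$
d(x,\pi_k(x))\le 2\,d(x,z)\le6\sqrt{sL/k}.
$$

**Step 3: sum.** Let $J=\lceil\log_2(4s)\rceil$. For $x\in D$, put
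$$
x^{(0)}=0,\qquad x^{(j)}=\pi_{2^j}(x)\quad(0<j<J),\qquad x^{(J)}=x .
$$
For each $0\le j\le J$, the vector $x^{(j)}$ takes at most $2^{2^jL}$ values as $x$ ranges over $D$. For $j=J$ this holds because $D\subset V_{4s}$. Also,
$$
d(x,x^{(j)})\le r_j:=6\sqrt s\,\min\bigl\{1,\sqrt{L/2^j}\bigr\}.
$$
Thus $d(x^{(j-1)},x^{(j)})\le3r_j$ for $1\le j\le J$, and the number $N_j$ of pairs $(x^{(j-1)},x^{(j)})$ satisfies $\log_2(2N_j)\le2^{j+1}L$.

Since $X_0=\sqrt2$, we have
$$
X_x-\sqrt2=\sum_{j=1}^J\bigl(X_{x^{(j)}}-X_{x^{(j-1)}}\bigr).
$$
The triangle inequality, (5) and (7) give
$$
\|M\|_{\psi_2}\le\sum_{j=1}^J\frac{12\,r_j}{\sqrt m}\sqrt{2^{j+1}L}
\le102\sqrt{\frac{sL}m}\;\sum_{j=1}^J\min\{2^{j/2},L^{1/2}\}.
$$
The last sum is at most $J\sqrt L$. A minimum is at most the geometric mean, so the sum is also at most $\sum_{j\le J}(2^jL)^{1/4}\le C(sL)^{1/4}$. Since $J\le C\log s$ and $L\le C\log n$, we conclude that
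$$
\|M\|_{\psi_2}\le C_0\gamma \tag{9}
$$
for a universal constant $C_0$. Taking expectations in (8) proves (1), and hence (3). $\square$

## 4. Proof of the tail bound

Only (8), (9) and Markov's inequality are needed. The case $\lambda=0$ is trivial, so let $0<\lambda\le1$. Put
$$
\sigma=16\,C_0\gamma,\qquad u=\lambda^2/\sigma^2,\qquad \mu=\mathbb E\,\delta_s .
$$
We show that $\mathbb P(\delta_s\ge\mu+\lambda)\le e^{-u}$.

Suppose first that $u\ge1$. By (8), the event $\delta_s\ge\lambda$ forces $M\ge\lambda/8$. By (9), this has probability at most $2e^{-4u}\le e^{-u}$.

Now suppose that $u<1$. By (8) and (9), $\mu\le\frac38\sigma+\frac1{128}\sigma^2$. We have $u\sigma\le\sqrt u\,\sigma=\lambda$ and $u\sigma^2=\lambda^2\le\lambda$, so $2u\mu\le\lambda$. Therefore
$$
\mathbb P(\delta_s\ge\mu+\lambda)\le\frac{\mu}{\mu+\lambda}\le\frac1{1+2u}\le e^{-u},
$$
where the last step uses $e^u\le1+2u$ on $[0,1]$. This proves (2). $\square$

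## 5. Remarks

Nothing in this section is used above.

**The form of the process matters.** The direct analogue of the process in [9, 10] would be $|A\varepsilon|-\|A\|_F$. Its increments are not controlled by the operator norm. To see this, let $A$ be the orthogonal projection onto the span of $e_1+e_2$, and let $B=A+k^{-1/2}P$, where $P$ projects onto $k$ other coordinates. With probability $1/2$ we have $\varepsilon_1=-\varepsilon_2$, and then the process equals $-1$ at $A$ and $1-\sqrt2$ at $B$. Yet $\|A-B\|=k^{-1/2}\to0$. Lemma 2 avoids this by centering inside the square root.

**Other generators.** The proof of Lemma 2 also works for a standard Gaussian vector, since $\xi$ and $\eta$ are then independent. It works as well for independent entries with mean $0$, variance $1$ and modulus at most $K$. In that case $\xi_i$ is conditionally symmetric and bounded by $2K$, so the constant $4$ becomes $4K$. Theorem 1 follows for these generators, with constants depending on $K$ in the bounded case.

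**The general chaos inequality.** Let $\mathcal A$ be a bounded set of real matrices containing $0$. Let $R_F$ and $R$ be its radii in the Frobenius and operator norms, and let $\Gamma=\gamma_2(\mathcal A,\|\cdot\|)$ be Talagrand's functional. Rescale so that $R_F=1$. By Lemma 2, the ordinary generic chaining bound for subgaussian processes [4, Theorem 3.2] applies. For $u\ge1$, it gives
$$
\sup_{A\in\mathcal A}|X_A-\sqrt2\,|\le C(\Gamma+uR)
$$
with probability at least $1-e^{-u^2/2}$. Squaring and undoing the scaling yields, with the same probability,
$$
\sup_{A\in\mathcal A}\bigl|\,|A\varepsilon|^2-\|A\|_F^2\,\bigr|\le C\bigl(R_F\Gamma+\Gamma^2+uR_FR+u^2R^2\bigr).
$$
This is the real Rademacher form of the Krahmer–Mendelson–Rauhut inequality [3, Theorem 1.4]. It is thus a corollary of Lemma 2 and the chaining theorem for subgaussian processes.
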